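\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\alg}[1]{{\mathfrak{#1}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\Ball}{{\mathfrak{L}}}
\newcommand{\rad}{{\mathsf{r}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\Hilbert}{{\mathscr{H}}}
\newcommand{\StateSpace}{{\mathscr{S}}}
\newcommand{\sa}[1]{{\mathfrak{sa}\left({#1}\right)}}
\newcommand{\mk}[1]{{\mathsf{mk}_{#1}}}
\newcommand{\qprop}[1]{{\mathsf{\Lambda}_{#1}}}
\newcommand{\dprop}[1]{{\mathsf{\Lambda}^\ast_{#1}}}
\newcommand{\distq}{{\mathsf{dist}_q}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

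\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compact classes for the propinquity]{Compact Classes and Matrix Approximations for the Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of $F$-quasi-Leibniz quantum compact metric spaces is shown to be totally bounded for Latr\'emoli\`ere's dual propinquity exactly when its state spaces meet the two conditions of Gromov's compactness theorem. No finite dimensional approximation is assumed, and $F$ is any permissible function. The criterion also holds for the quantum propinquity, which turns out to be bi-Lipschitz equivalent to the dual propinquity, and hence complete. We then show that a $(C,D)$-quasi-Leibniz quantum compact metric space is a limit of finite dimensional ones with the same constants if and only if its C*-algebra is MF, provided that $D>0$, or $C\geq\frac32$, or the Lip-norm comes from a spectral triple or a group action.
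\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Latr\'emoli\`ere's quantum propinquity \cite{Lat-quantum} and dual propinquity \cite{Lat-dual,Lat-triangle} are versions of the Gromov-Hausdorff distance for C*-algebras equipped with a Lip-norm, that is, a seminorm which plays the role of the Lipschitz constant. Every Lip-norm used to compute these distances has to obey a Leibniz inequality, or more generally an $F$-quasi-Leibniz inequality for a function $F$ fixed in advance \cite{Lat-compact}. In this paper, we determine all the compact classes for both distances, and we address the question of which spaces are limits of matrix algebras.

The classical model for our main result is the following \cite{Gromov81}.

\begin{theorem}[Gromov]\label{Gromov-thm}
A class of compact metric spaces is totally bounded for the Gromov-Hausdorff distance exactly when there are $K\geq 0$ and $G:(0,\infty)\rightarrow\N$ such that each of its members:
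\begin{enumerate}
\item has diameter at most $K$,
\item is covered, for every $\varepsilon>0$, by at most $G(\varepsilon)$ balls of radius $\varepsilon$.
\end{enumerate}
\end{theorem}

An analogue for the dual propinquity is given in \cite[Theorem 4.2]{Lat-compact}, with three limitations. It applies only within the closure of the finite dimensional spaces, and this closure is not identified. Its covering numbers are defined through the propinquity itself. Last, $F$ must be continuous and satisfy a homogeneity condition.

Theorem (\ref{compactness-thm}) removes all three. For any permissible $F$, an \emph{arbitrary} class of $F$-quasi-Leibniz quantum compact metric spaces is totally bounded, for either propinquity, if and only if its state spaces satisfy Conditions (1) and (2) above. In particular, the propinquity has the same totally bounded classes of such spaces as Rieffel's quantum Gromov-Hausdorff distance, which ignores the product altogether. We also find, in Theorem (\ref{equivalence-thm}), that the two propinquities agree up to a factor of $2$. Completeness is presented in \cite{Lat-dual} as the property which sets the dual propinquity apart; in fact, both distances are complete.

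Compactness theorems are known for other noncommutative distances. They were proved by Rieffel \cite[Theorem 13.5]{Rieffel00}, by Kerr \cite{Kerr03} and, closest to our work, by Li \cite[Section 4]{Li03}, whose distance detects the product and whose theorem assumes a Leibniz type inequality. Li's distance compares two C*-algebras inside a normed space. An estimate for the propinquity requires instead a third C*-algebra with an $F$-quasi-Leibniz Lip-norm, and no error is allowed in $F$. To meet this requirement, we take as our limit the Lip-ultraproduct of Guido and Isola \cite{Guido06}, and we join it to the terms of the sequence by bridges whose pivots are quasicentral operators of finite rank, obtained by Arveson's convexity argument \cite{Arveson77}. Explicit almost central pivots were used by Latr\'emoli\`ere for quantum tori in \cite{Lat-tori}.

We then turn to finite dimensional approximations. By \cite[Theorem 5.7]{Lat-compact}, a $(C,D)$-quasi-Leibniz space over a pseudo-diagonal C*-algebra, such as a nuclear quasi-diagonal one, is a limit of finite dimensional spaces with the larger constants $(C(1+\varepsilon),D+\varepsilon)$. Whether this loss can be avoided for Leibniz spaces is left open there. Approximations for particular Lip-norms on AF algebras and on commutative C*-algebras appear in \cite{AL15,AL17}. For Li's distance, where the approximating Lip-norms need not satisfy any Leibniz inequality, Kerr and Li \cite{KerrLi09} characterized the limits of matrix algebras by the MF property.

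We prove in Theorem (\ref{MF-thm}) that the MF property is necessary for the propinquity as well. We also prove that it is sufficient, with no loss in the constants, whenever the Lip-norm is a supremum of continuous $(C,D)$-quasi-Leibniz seminorms. This last condition is automatic if $D>0$ or $C\geq\frac32$, so the closure of the finite dimensional spaces is then completely determined. It also holds for the Leibniz Lip-norms given by spectral triples and by group actions, so the question of \cite{Lat-compact} has a positive answer for them. We do not settle that question for arbitrary Lip-norms when $D=0$ and $C<\frac32$. The compactness theorem is not affected by this restriction.

The next section recalls the two propinquities and proves their equivalence. We then construct bridges to ultralimits, and deduce the compactness theorem. The last section is devoted to matrix approximations.

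\section{Quasi-Leibniz quantum compact metric spaces and the two Propinquities}

We first fix our notation and recall the definitions of \cite{Lat-quantum,Lat-compact}.

\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\StateSpace(\A)$ for its state space. For $a,b\in\sa{\A}$, the symbol $a\diamond b$ stands for either of the products $\frac{ab+ba}{2}$ and $\frac{ab-ba}{2i}$. Both are bilinear and satisfy $\|a\diamond b\|\leq\|a\|\|b\|$. We set:
\begin{equation*}
\rad(a)=\min_{t\in\R}\|a-t1\|=\tfrac12\max\{|\varphi(a)-\psi(a)|:\varphi,\psi\in\StateSpace(\A)\}\text{.}
\end{equation*}
We call $a$ \emph{centered} if $\|a\|=\rad(a)$. In this case $\|a+t1\|=\|a\|+|t|$ for all $t\in\R$. Every self-adjoint element is the sum of a centered element and a scalar.

A subset of a pseudo-metric space is \emph{$\varepsilon$-dense} if every point of the space is at distance at most $\varepsilon$ from one of its elements.
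\end{notation}

\begin{definition}
A function $F:[0,\infty)^4\rightarrow[0,\infty)$ is \emph{permissible} if it is nondecreasing in each variable and $F(x,y,l,m)\geq xm+yl$. A seminorm $\Lip:\sa{\A}\rightarrow[0,\infty]$ is \emph{$F$-quasi-Leibniz} if, for both products:
\begin{equation*}
\Lip(a\diamond b)\leq F(\|a\|,\|b\|,\Lip(a),\Lip(b))
\end{equation*}
whenever $\Lip(a)$ and $\Lip(b)$ are finite. When $F(x,y,l,m)=C(xm+yl)+Dlm$ with $C\geq1$ and $D\geq0$, we write $(C,D)$ in place of $F$. The case $(1,0)$ is called \emph{Leibniz}.
\end{definition}

\begin{definition}
A \emph{Lip-norm} on a unital C*-algebra $\A$ is a lower semicontinuous seminorm $\Lip:\sa{\A}\rightarrow[0,\infty]$ which is finite on a dense subspace, whose kernel is $\R1$, and for which:
\begin{equation*}
\mk{\Lip}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}
\end{equation*}
metrizes the weak* topology of $\StateSpace(\A)$. If $\Lip$ is also $F$-quasi-Leibniz, then $(\A,\Lip)$ is an \emph{$F$-quasi-Leibniz quantum compact metric space}, or an \emph{$F$-space} for short.
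\end{definition}

\begin{notation}
The closed unit balls of the seminorms $\Lip,\Lip_\A,\Lip_n,\ldots$ are written $\Ball,\Ball_\A,\Ball_n,\ldots$ State spaces always carry the metric $\mathsf{mk}$. We omit the Lip-norms from the arguments of a distance when they are clear from the context.
\end{notation}

By Rieffel's criterion \cite[Theorem 1.8]{Rieffel98}, the condition on $\mk{\Lip}$ is equivalent, given the other conditions, to the total boundedness of $\Ball$ for the seminorm $\rad$. In particular, $\A$ is separable.

\begin{definition}
An \emph{$F$-tunnel} between the $F$-spaces $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$ consists of an $F$-space $(\D,\Lip_\D)$ and *-epimorphisms $\pi_j:\D\rightarrow\A_j$ such that $\Lip_j$ is the quotient of $\Lip_\D$ by $\pi_j$, for $j=1,2$. Its \emph{extent} is the larger of the two Hausdorff distances between $\StateSpace(\D)$ and $\{\varphi\circ\pi_j:\varphi\in\StateSpace(\A_j)\}$. The \emph{dual propinquity} $\dprop{F}(\A_1,\A_2)$ is the infimum of the extents of all such tunnels.
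\end{definition}

We write $\distq$ for Rieffel's distance \cite{Rieffel00}. By its definition, it dominates the Gromov-Hausdorff distance between state spaces. An \emph{isometric isomorphism} is a *-isomorphism which preserves the Lip-norms. We will use the following result.

\begin{theorem}[{\cite[Theorem 2.28]{Lat-compact}}]\label{known-thm}
For every permissible $F$, the function $\dprop{F}$ is a pseudo-metric on the class of $F$-spaces which dominates $\distq$. It vanishes exactly on the pairs of isometrically isomorphic spaces.
\end{theorem}

\begin{definition}
A \emph{bridge} $(\alg{E},\omega,\rho_\A,\rho_\B)$ from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ consists of a unital C*-algebra $\alg{E}$, unital *-monomorphisms $\rho_\A:\A\rightarrow\alg{E}$ and $\rho_\B:\B\rightarrow\alg{E}$, and a \emph{pivot} $\omega\in\alg{E}$ for which the set:
\begin{equation*}
\StateSpace_1(\omega)=\{\theta\in\StateSpace(\alg{E}):\theta((1-\omega)^\ast(1-\omega))=\theta((1-\omega)(1-\omega)^\ast)=0\}
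\end{equation*}
is not empty. Its \emph{reach} is the Hausdorff distance, in norm, between $\rho_\A(\Ball_\A)\omega$ and $\omega\rho_\B(\Ball_\B)$. Its \emph{height} is the larger of the Hausdorff distance between $\StateSpace(\A)$ and $\{\theta\circ\rho_\A:\theta\in\StateSpace_1(\omega)\}$, and the same quantity for $\B$. Its \emph{length} is the maximum of its reach and its height.

Let $\beta(\A,\B)$ be the infimum of the lengths of all bridges from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$. For a class $\mathcal{C}$ of $F$-spaces, the \emph{quantum propinquity} $\qprop{\mathcal{C}}(\A,\B)$ is the infimum of $\sum_j\beta(\A_{j-1},\A_j)$ over all finite chains $\A=\A_0,\ldots,\A_k=\B$ in $\mathcal{C}$. We write $\qprop{F}$ when $\mathcal{C}$ is the class of all $F$-spaces.
\end{definition}

Replacing $\omega$ by $\omega^\ast$ shows that $\beta$ is symmetric, and clearly $\qprop{F}\leq\qprop{\mathcal{C}}\leq\beta$. It is known that the quantum propinquity controls the dual propinquity \cite{Lat-dual,Lat-compact}. The converse is true as well, because each half of a tunnel gives rise to a bridge.

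\begin{theorem}\label{equivalence-thm}
For every permissible function $F$, we have $\frac12\dprop{F}\leq\qprop{F}\leq2\dprop{F}$.
\end{theorem}

\begin{proof}
We recall the argument for the first inequality. Let $(\alg{E},\omega,\rho_\A,\rho_\B)$ be a bridge of length less than $\lambda$, and define on $\sa{\A\oplus\B}$:
\begin{equation*}
\Lip(a,b)=\max\left\{\Lip_\A(a),\Lip_\B(b),\lambda^{-1}\|\rho_\A(a)\omega-\omega\rho_\B(b)\|\right\}\text{.}
\end{equation*}
The last term is the norm of a derivation, so $\Lip$ is $F$-quasi-Leibniz. Its quotients are $\Lip_\A$ and $\Lip_\B$, since the reach is less than $\lambda$. If $\theta\in\StateSpace_1(\omega)$, then $\theta(x\omega)=\theta(\omega x)=\theta(x)$ for all $x\in\alg{E}$, so $|\theta(\rho_\A(a))-\theta(\rho_\B(b))|\leq\lambda\Lip(a,b)$. By Rieffel's criterion, $\Lip$ is thus a Lip-norm. Moreover, each state of $\A$ is within $\lambda$ of some $\theta\circ\rho_\A$, hence within $2\lambda$ of a state of $\B$, and symmetrically. By convexity, this tunnel has extent at most $2\lambda$. So $\dprop{F}\leq2\beta$, and the triangle inequality gives $\dprop{F}\leq2\qprop{F}$.

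Now let $(\D,\Lip_\D,\pi_\A,\pi_\B)$ be an $F$-tunnel of extent $\chi$. With the minimal tensor product, set:
\begin{gather*}
\alg{E}=\A\oplus(\D\otimes\A),\qquad\omega=(1,0),\\
\rho_\D(d)=(\pi_\A(d),d\otimes1),\qquad\rho_\A(a)=(a,1\otimes a)\text{.}
\end{gather*}
The maps $\rho_\D$ and $\rho_\A$ are unital *-monomorphisms, and $\StateSpace_1(\omega)$ consists of the states which factor through the first summand. We thus have a bridge from $\D$ to $\A$. Its reach is $0$, because $\rho_\D(d)\omega-\omega\rho_\A(a)=(\pi_\A(d)-a,0)$ and $\pi_\A(\Ball_\D)$ is a dense subset of $\Ball_\A$. The set $\StateSpace_1(\omega)$ pulls back to all of $\StateSpace(\A)$ on one side, and to $\{\varphi\circ\pi_\A:\varphi\in\StateSpace(\A)\}$ on the other, so the height is at most $\chi$. Hence $\beta(\D,\A)\leq\chi$, and likewise $\beta(\D,\B)\leq\chi$. As $(\D,\Lip_\D)$ is an $F$-space, $\qprop{F}(\A,\B)\leq2\chi$.
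\end{proof}

\section{Convergence to ultralimits of quasi-Leibniz quantum compact metric spaces}

Throughout this section, $F$ is a permissible function.

\begin{notation}
We fix a free ultrafilter $\U$ on $\N$. A property holds for \emph{almost all} $n$ if it holds on a set in $\U$. For unital C*-algebras $\A_n$, the ultraproduct $\A_\U$ is the C*-algebra of classes $[a_n]$ of bounded sequences, with $\|[a_n]\|=\lim_\U\|a_n\|$. We call $(a_n)$ a \emph{lift} of $[a_n]$. Lifts of self-adjoint elements are always taken self-adjoint, and a sequence defined for almost all $n$ is completed by zeros. For self-adjoint elements, the maximum and the minimum of the spectrum pass to the limit along $\U$, so $\rad([a_n])=\lim_\U\rad(a_n)$.

Unital representations $\pi_n$ of $\A_n$ on Hilbert spaces $\Hilbert_n$ induce a representation $\pi$ of $\A_\U$ on the Hilbert space ultraproduct $\Hilbert_\U$. It is faithful if every $\pi_n$ is.
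\end{notation}

If $0\in X_n\subseteq\A_n$ for all $n$, then the set of elements with a lift in $\prod_nX_n$ is closed in $\A_\U$. Indeed, if $[x_n]$ lies in its closure, then $\lim_\U\dist(x_n,X_n)=0$, and we may replace $x_n$ by an almost nearest point of $X_n$.

\begin{definition}
Given a sequence $(\A_n,\Lip_n)_{n\in\N}$ of $F$-spaces, let $\Ball_\infty$ be the set of elements of $\A_\U$ with a lift in $\prod_n\Ball_n$. The sequence is \emph{tight} if $\Ball_\infty$ is totally bounded for $\rad$. Its \emph{ultralimit} is then the pair $(\A_\infty,\Lip_\infty)$, where $\A_\infty$ is the closed complex linear span of $\Ball_\infty$ and $\Lip_\infty$ is the Minkowski functional of $\Ball_\infty$.
\end{definition}

The set $\Ball_\infty$ is closed, convex, balanced and invariant under addition of real scalars. In particular, it is the unit ball of $\Lip_\infty$. This construction is the Lip-ultraproduct of \cite{Guido06}. We check that it preserves $F$, even when $F$ is not continuous.

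\begin{lemma}\label{ultralimit-lemma}
The ultralimit of a tight sequence of $F$-spaces is an $F$-space.
\end{lemma}

\begin{proof}
Since $\rad$ is bounded on $\Ball_\infty$, the kernel of $\Lip_\infty$ is $\R1$. We claim that each $a\in\sa{\A_\U}$ with $\Lip_\infty(a)<\infty$ has a lift such that:
\begin{equation*}
\Lip_n(a_n)\leq\Lip_\infty(a)\quad\text{and}\quad\|a_n\|\leq\|a\|\quad\text{for all $n$.}
\end{equation*}
This is clear for scalars. Otherwise $a/\Lip_\infty(a)\in\Ball_\infty$, which gives a lift satisfying the first inequality. We then multiply $a_n$ by $\|a\|/\max\{\|a\|,\|a_n\|\}$, which tends to $1$ along $\U$.

For such lifts of $a$ and $b$, the monotonicity of $F$ gives:
\begin{equation*}
\Lip_n(a_n\diamond b_n)\leq F(\|a\|,\|b\|,\Lip_\infty(a),\Lip_\infty(b))\text{,}
\end{equation*}
and so $\Lip_\infty(a\diamond b)$ obeys the same bound. The complex span of $\Ball_\infty$ is therefore a unital *-algebra, and $\A_\infty$ is a C*-algebra. Last, $\Lip_\infty$ is a Lip-norm by tightness and Rieffel's criterion.
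\end{proof}

\begin{lemma}\label{net-lemma}
Let $(\A_n,\Lip_n)_{n\in\N}$ be tight and let $\varepsilon>0$. Let $\{a^1,\ldots,a^k\}$ be an $\varepsilon$-dense subset of $\Ball_\infty$ for $\rad$, with lifts $a^i_n\in\Ball_n$. Then $\{a_n^1,\ldots,a_n^k\}$ is $2\varepsilon$-dense in $\Ball_n$ for $\rad$, for almost all $n$.
\end{lemma}

\begin{proof}
Let $R>\sup\rad(\Ball_\infty)$. For almost all $n$, we have $\rad<R$ on $\Ball_n$. Otherwise, scaling and centering would give $b_n\in\Ball_n$ with $\|b_n\|=\rad(b_n)=R$ for almost all $n$, and then $\rad([b_n])=R$.

If the conclusion fails, then for almost all $n$ there is a centered $b_n\in\Ball_n$ with $\rad(b_n-a_n^i)>2\varepsilon$ for all $i$, and $\|b_n\|<R$. Then $[b_n]\in\Ball_\infty$ and $\rad([b_n]-a^i)\geq2\varepsilon$ for all $i$, which is a contradiction.
\end{proof}

The next lemma provides our pivots. It will be used again in the last section.

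\begin{lemma}\label{pivot-lemma}
For each $n$, let $\pi_n$ be a unital representation of a unital C*-algebra $\A_n$ on $\Hilbert_n$. Let $a^i=[a^i_n]\in\sa{\A_\U}$ for $1\leq i\leq k$. Let $\mathscr{K}\subseteq\Hilbert_\U$ be a closed subspace invariant under every $\pi(a^i)$, let $X\subseteq\mathscr{K}$ be finite, and let $\gamma>0$.

There exist a finite dimensional subspace $E\subseteq\mathscr{K}$, an operator $0\leq\omega\leq1$ on $\Hilbert_\U$ and, for almost all $n$, linear isometries $V_n:E\rightarrow\Hilbert_n$, such that for all $i$:
\begin{enumerate}
\item $\omega\xi=\xi$ for all $\xi\in X$, and $\|\pi(a^i)\omega-\omega\pi(a^i)\|\leq\gamma$,
\item the ranges of $\omega$ and $\pi(a^i)\omega$ lie in $E$, and $[V_nv]=v$ for all $v\in E$,
\item $\lim_\U\|\pi_n(a_n^i)V_n\omega-V_n\pi(a^i)\omega\|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the projections onto the span of $X$ and onto $\mathscr{K}$. Let $\Omega$ be the convex set of finite rank operators $\omega$ with $P\leq\omega\leq Q$. Each of them fixes the vectors of $X$. The projections in $\Omega$ form a net converging strongly to $Q$, which commutes with every $\pi(a^i)$. Their commutators with $\pi(a^i)$ are bounded and tend to $0$ in the weak operator topology, hence weakly in the Banach space of compact operators. Thus $0$ lies in the weak closure, and so in the norm closure, of the convex set:
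\begin{equation*}
\left\{\left(\pi(a^i)\omega-\omega\pi(a^i)\right)_{1\leq i\leq k}:\omega\in\Omega\right\}\text{.}
\end{equation*}
This argument, due to Arveson \cite{Arveson77}, gives $\omega\in\Omega$ satisfying (1).

Let $E$ be spanned by the ranges of $\omega$ and of the operators $\pi(a^i)\omega$. Lift an orthonormal basis of $E$. The Gram matrices of the lifts tend to the identity along $\U$, so the Gram-Schmidt process yields lifts which are orthonormal for almost all $n$. These define isometries $V_n$ satisfying (2). For $v$ in the range of $\omega$, we have $[\pi_n(a^i_n)V_nv]=\pi(a^i)v=[V_n\pi(a^i)v]$. Since this range is finite dimensional, (3) follows.
\end{proof}

\begin{theorem}\label{bridge-thm}
Let $(\A_n,\Lip_n)_{n\in\N}$ be a tight sequence of $F$-spaces with ultralimit $(\A_\infty,\Lip_\infty)$. For every $\varepsilon>0$, there exists $I\in\U$ such that:
\begin{equation*}
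\beta(\A_n,\A_m)\leq6\varepsilon\quad\text{for all }n,m\in I\cup\{\infty\}\text{.}
\end{equation*}
\end{theorem}

\begin{proof}
Let $\{a^1_\infty,\ldots,a^k_\infty\}$ be an $\varepsilon$-dense subset of $\Ball_\infty$ for $\rad$, with lifts $a_n^i\in\Ball_n$. Let $\pi_n$ be the universal representation of $\A_n$.

\setcounter{step}{0}
\begin{step}
We choose the pivot.
\end{step}

Consider the states $[a_n]\mapsto\lim_\U\varphi_n(a_n)$ of $\A_\infty$, where $\varphi_n\in\StateSpace(\A_n)$. They are vector states for $\pi$, and they form a convex set on which every self-adjoint element attains the maximum of its spectrum. By the Hahn-Banach theorem, they are weak* dense in $\StateSpace(\A_\infty)$. So there are unit vectors $\xi^1,\ldots,\xi^l\in\Hilbert_\U$ whose states $\varphi^1_\infty,\ldots,\varphi^l_\infty$ are $\varepsilon$-dense in $\StateSpace(\A_\infty)$. We apply Lemma (\ref{pivot-lemma}) to the elements $a^i_\infty$, with $X=\{\xi^1,\ldots,\xi^l\}$, $\mathscr{K}=\Hilbert_\U$ and $\gamma=\varepsilon$, and obtain $E$, $\omega$ and $V_n$.

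\begin{step}
We represent all the algebras on one Hilbert space.
\end{step}

Let $\kappa$ be an infinite cardinal at least equal to the dimensions of $\Hilbert_\U$ and of every $\Hilbert_n$. Let $\Hilbert=\Hilbert_\U\otimes\ell^2(\kappa)$, and let $\rho_\infty$ be the restriction of $\pi\otimes1$ to $\A_\infty$. Fix a unit vector $e\in\ell^2(\kappa)$. We identify $\Hilbert_\U$ and $\Hilbert_n$ with the reducing subspaces $\Hilbert_\U\otimes e$ and $\Hilbert_n\otimes e$, and we extend $\omega$ by zero to $\Hilbert$.

The orthogonal complements of $E$ in $\Hilbert$ and of $V_nE$ in $\Hilbert_n\otimes\ell^2(\kappa)$ both have dimension $\kappa$. So $V_n$ extends to a unitary $W_n:\Hilbert\rightarrow\Hilbert_n\otimes\ell^2(\kappa)$. Set $\rho_n=W_n^\ast(\pi_n(\cdot)\otimes1)W_n$. All these representations are unital and faithful. By Assertions (2) and (3) of Lemma (\ref{pivot-lemma}):
\begin{equation}\label{pivot-eq}
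\lim_\U\|\rho_n(a_n^i)\omega-\rho_\infty(a^i_\infty)\omega\|=0\text{.}
\end{equation}
The vector states given by $\xi^1,\ldots,\xi^l$ lie in $\StateSpace_1(\omega)$. Hence $(B(\Hilbert),\omega,\rho_n,\rho_m)$ is a bridge whenever $\rho_n$ and $\rho_m$ are defined.

\begin{step}
We estimate the reach.
\end{step}

Choose $I\in\U$ on which $\rho_n$ is defined, the norms in Expression (\ref{pivot-eq}) are at most $\varepsilon$, and the conclusion of Lemma (\ref{net-lemma}) holds. Let $n,m\in I\cup\{\infty\}$. Taking adjoints gives $\|\omega\rho_m(a^i_m)-\omega\rho_\infty(a^i_\infty)\|\leq\varepsilon$, and therefore:
\begin{equation*}
\|\rho_n(a_n^i)\omega-\omega\rho_m(a_m^i)\|\leq3\varepsilon\text{.}
\end{equation*}
Given $a\in\Ball_n$, choose $i$ and $t\in\R$ with $\|a-a_n^i-t1\|\leq2\varepsilon$. Then $b=a_m^i+t1$ lies in $\Ball_m$, and $\|\rho_n(a)\omega-\omega\rho_m(b)\|\leq5\varepsilon$. By symmetry, the reach is at most $5\varepsilon$.

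\begin{step}
We estimate the height.
\end{step}

Let $\varphi^j_n=\langle\rho_n(\cdot)\xi^j,\xi^j\rangle$. Since $\omega\xi^j=\xi^j$, Expression (\ref{pivot-eq}) gives $\lim_\U\varphi_n^j(a_n^i)=\varphi^j_\infty(a^i_\infty)$. We claim that, for almost all $n$:
\begin{equation}\label{height-eq}
\forall\psi\in\StateSpace(\A_n)\quad\min_j\max_i|\psi(a_n^i)-\varphi_n^j(a_n^i)|\leq2\varepsilon\text{.}
\end{equation}
If not, choose for almost all $n$ a state $\psi_n$ which violates this inequality. The state $\lim_\U\psi_n$ of $\A_\infty$ is then at distance at least $2\varepsilon$ from each $\varphi^j_\infty$, contrary to Step 1.

Shrink $I$ so that Assertion (\ref{height-eq}) holds on $I$. Let $n\in I$ and $\psi\in\StateSpace(\A_n)$, and let $j$ realize the minimum. For $a\in\Ball_n$, choose $i$ with $\rad(a-a^i_n)\leq2\varepsilon$. Then:
\begin{equation*}
|\psi(a)-\varphi^j_n(a)|\leq2\varepsilon+2\rad(a-a_n^i)\leq6\varepsilon\text{.}
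\end{equation*}
So the states $\varphi_n^j$ are $6\varepsilon$-dense in $\StateSpace(\A_n)$. This is also true for $n=\infty$, by Step 1. The height is thus at most $6\varepsilon$.
\end{proof}

\section{The Compactness Theorem}

We can now prove our main result.

\begin{theorem}\label{compactness-thm}
Let $F$ be a permissible function, and let $\mathcal{A}\subseteq\mathcal{C}$ be any classes of $F$-quasi-Leibniz quantum compact metric spaces. The following are equivalent:
\begin{enumerate}
\item there exist $K\geq0$ and $G:(0,\infty)\rightarrow\N$ such that, for all $(\A,\Lip)\in\mathcal{A}$ and $\varepsilon>0$, the space $(\StateSpace(\A),\mk{\Lip})$ has diameter at most $K$ and is covered by at most $G(\varepsilon)$ balls of radius $\varepsilon$,
\item for every $\varepsilon>0$, there is a finite subset of $\mathcal{A}$ such that each member of $\mathcal{A}$ is joined to one of its elements by a single bridge of length at most $\varepsilon$,
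\item $\mathcal{A}$ is totally bounded for the quantum propinquity $\qprop{\mathcal{C}}$,
\item $\mathcal{A}$ is totally bounded for the dual propinquity $\dprop{F}$,
\item $\mathcal{A}$ is totally bounded for Rieffel's distance $\distq$,
\item every sequence in $\mathcal{A}$ has a subsequence which converges to an $F$-space for both $\qprop{F}$ and $\dprop{F}$.
\end{enumerate}
When these assertions hold, every sequence in $\mathcal{A}$ is tight.
\end{theorem}

\begin{proof}
Assume (1), and let $(\A_n,\Lip_n)_{n\in\N}$ be a sequence in $\mathcal{A}$. We first show that it is tight. Let $\varepsilon>0$ and $N=G(\varepsilon)$. Let $\varphi^1_n,\ldots,\varphi^N_n$ be $\varepsilon$-dense in $\StateSpace(\A_n)$, and let $\varphi^j=\lim_\U\varphi_n^j$. The elements of $\Ball_n$ are $1$-Lipschitz functions on $\StateSpace(\A_n)$, and the norm of a self-adjoint element is its supremum norm there. Passing to the limit, we get for all $a,b\in\Ball_\infty$:
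\begin{equation*}
\|a-b\|\leq2\varepsilon+\max_j|\varphi^j(a)-\varphi^j(b)|\text{.}
\end{equation*}
The centered elements of $\Ball_\infty$ have norm at most $K/2$, so $(\varphi^1,\ldots,\varphi^N)$ maps them into a bounded subset of $\R^N$. They can thus be split into finitely many sets of diameter at most $3\varepsilon$. Hence $\Ball_\infty$ is totally bounded for $\rad$.

By Lemma (\ref{ultralimit-lemma}), the ultralimit is an $F$-space. By Theorem (\ref{bridge-thm}), $\beta(\A_n,\A_\infty)$ tends to $0$ along a subsequence. With Theorem (\ref{equivalence-thm}), this proves (6). If (2) failed for some $\varepsilon$, we could choose inductively a sequence in $\mathcal{A}$ with $\beta(\A_n,\A_m)\geq\varepsilon$ for all $n\neq m$. This contradicts Theorem (\ref{bridge-thm}), since the sets in $\U$ are infinite. So (1) implies (2) and (6).

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) follow from:
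\begin{equation*}
\distq\leq\dprop{F}\leq2\qprop{\mathcal{C}}\leq2\beta\text{,}
\end{equation*}
and (6)$\Rightarrow$(4) holds in any pseudo-metric space. Last, (5) implies that the state spaces of the members of $\mathcal{A}$ form a totally bounded class for the Gromov-Hausdorff distance. Theorem (\ref{Gromov-thm}) then gives (1).
\end{proof}

\begin{corollary}
Let $F$ be a permissible function. Up to isometric isomorphism, the $F$-spaces form a complete and separable metric space for each of $\qprop{F}$ and $\dprop{F}$. A class of $F$-spaces is compact if and only if it is closed and satisfies Assertion (1) of Theorem (\ref{compactness-thm}).
\end{corollary}

\begin{proof}
A Cauchy sequence is totally bounded, so it has a convergent subsequence by Theorem (\ref{compactness-thm}). This gives completeness, and then the description of the compact classes.

If separability failed, there would be an uncountable family of $F$-spaces at mutual distances at least some $\delta>0$. To each of them, assign the point of $\N^\N$ which lists the integer part of the diameter of its state space, followed by the covering numbers of this space at the radii $1,\frac12,\frac13,\ldots$ As $\N^\N$ is second countable, some sequence of distinct members of the family has convergent images. These images are bounded in each coordinate, so the sequence satisfies Assertion (1). It is thus totally bounded, which is absurd.
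\end{proof}

\begin{remark}
The criterion of \cite[Theorem 4.2]{Lat-compact} follows, and is valid for every permissible $F$. Indeed, if $\dim\A\leq d$ and $\StateSpace(\A)$ has diameter at most $K$, then $\StateSpace(\A)$ lies isometrically in a ball of radius $K$ of a normed space of dimension less than $d$. Such spaces therefore satisfy Assertion (1). A class which lies, for every $\varepsilon>0$, within $\varepsilon$ of a class of this kind is then totally bounded. The proof of the converse in \cite{Lat-compact} makes no use of the additional assumptions on $F$.
\end{remark}

Theorem (\ref{compactness-thm}) also strengthens convergence results known for Rieffel's distance.

\begin{corollary}
Let $F$ be permissible. If a sequence of $F$-spaces converges for $\distq$ to an $F$-space $(\A,\Lip_\A)$ with $\A$ commutative, then it converges to $(\A,\Lip_\A)$ for $\qprop{F}$ and $\dprop{F}$.
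\end{corollary}

\begin{proof}
The sequence is totally bounded for $\distq$. So each subsequence has a further subsequence converging, for both propinquities, to some $(\B,\Lip_\B)$, and $\distq(\A,\B)=0$. By \cite[Section 7]{Rieffel00}, there is a unital order isomorphism from $\sa{\A}$ onto $\sa{\B}$ which preserves the Lip-norms. As $\A$ is commutative, its complex linear extension and the inverse of this extension are completely positive. The extension is thus a *-isomorphism, and $\dprop{F}(\A,\B)=0$.
\end{proof}

This applies, for instance, to the convergence of the Podle\'s spheres to the round sphere, proved for $\distq$ in \cite{AKK22}.

\section{Finite Dimensional Approximations for MF quasi-Leibniz quantum compact metric spaces}

The MF algebras of Blackadar and Kirchberg are the separable C*-algebras which embed in $\prod_n\B_n/\bigoplus_n\B_n$ for some full matrix algebras $\B_n$ \cite[Theorem 3.2.2]{Blackadar97}. We use a standard equivalent form of this definition: a separable unital C*-algebra is \emph{MF} if and only if it embeds unitally in an ultraproduct $\B_\U$ of full matrix algebras. Separable quasi-diagonal C*-algebras are MF. So is the reduced C*-algebra of the free group on two generators \cite{HT05}, which is neither nuclear nor quasi-diagonal.

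Throughout this section, $C\geq1$ and $D\geq0$. We begin with the condition on Lip-norms under which we can preserve these constants.

\begin{definition}
A Lip-norm on $\A$ is \emph{$(C,D)$-regular} if it is the pointwise supremum of a family of finite, norm continuous, $(C,D)$-quasi-Leibniz seminorms on $\sa{\A}$.
\end{definition}

\begin{proposition}\label{regular-prop}
The Lip-norm $\Lip$ of a $(C,D)$-space $(\A,\Lip)$ is $(C,D)$-regular in each of the following cases:
\begin{enumerate}
\item $D>0$,
\item $C\geq\frac32$,
\item $\Lip(a)=\sup_g\|\alpha_g(a)-a\|/\ell(g)$ for a family of *-automorphisms $\alpha_g$ and of numbers $\ell(g)>0$,
\item $\Lip(a)=\|[Z,\pi(a)]\|$ for a unital representation $\pi$ and a self-adjoint operator $Z$, where $\Lip(a)$ is finite exactly when $\pi(a)$ preserves the domain of $Z$ and the commutator is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
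In Case (3), each seminorm in the supremum is continuous and Leibniz. The same is true in Case (4), thanks to the standard formula $\Lip(a)=\sup_{t\neq0}\|[e^{itZ},\pi(a)]\|/|t|$; see \cite{Christensen16}.

For the other two cases, let $t>0$ and define, with $a_0$ ranging over $\sa{\A}$:
\begin{equation*}
p_t(a)=\inf_{a_0}\left(\Lip(a_0)+\frac{\|a-a_0\|}{t}\right),\qquad q_t(a)=\inf_{a_0}\max\left\{\Lip(a_0),\frac{\|a-a_0\|}{t}\right\}\text{.}
\end{equation*}
These seminorms are dominated by $\Lip$ and by $t^{-1}\|\cdot\|$. Since $\Lip$ is lower semicontinuous, both increase to $\Lip$ as $t$ decreases to $0$. If $a=a_0+x$ and $b=b_0+y$, then:
\begin{equation}\label{product-eq}
\|a\diamond b-a_0\diamond b_0\|\leq\|a\|\|y\|+\|b\|\|x\|+\|x\|\|y\|\text{.}
\end{equation}

Assume $D>0$ and $t\leq D/C$. Suppose that $l=\Lip(a_0)$ and $m=\Lip(b_0)$ are finite, and let $u=\|x\|/t$ and $v=\|y\|/t$. By Inequality (\ref{product-eq}):
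\begin{equation*}
\begin{split}
p_t(a\diamond b)&\leq C\big((\|a\|+tu)m+(\|b\|+tv)l\big)+Dlm+\|a\|v+\|b\|u+tuv\\
&\leq C\big(\|a\|(m+v)+\|b\|(l+u)\big)+D(l+u)(m+v)\text{.}
\end{split}
\end{equation*}
Taking infima shows that $p_t$ is $(C,D)$-quasi-Leibniz.

Assume now $C\geq\frac32$. We show that $q_t$ is $(C,D)$-quasi-Leibniz. By homogeneity, we may suppose $\|a\|=\|b\|=1$. Let $\lambda>q_t(a)$ and $\mu>q_t(b)$. Choose the decompositions so that $\Lip(a_0)\leq\lambda$, $\|x\|\leq t\lambda$, $\Lip(b_0)\leq\mu$ and $\|y\|\leq t\mu$. Set:
\begin{equation*}
\Phi=C(\lambda+\mu)+D\lambda\mu\quad\text{and}\quad\theta=\frac{\Phi}{\Phi+2Ct\lambda\mu}\text{.}
\end{equation*}
We have $\Lip(a_0\diamond b_0)\leq\Phi+2Ct\lambda\mu$, so $\Lip(\theta\,a_0\diamond b_0)\leq\Phi$. Moreover:
\begin{equation*}
\theta(\lambda+\mu+t\lambda\mu)\leq\frac{\Phi}{C}\quad\text{and}\quad\frac{1-\theta}{t}\leq\frac{2\lambda\mu}{\lambda+\mu}\leq\frac{\lambda+\mu}{2}\leq\frac{\Phi}{2C}\text{.}
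\end{equation*}
By Inequality (\ref{product-eq}), we get $t^{-1}\|a\diamond b-\theta\,a_0\diamond b_0\|\leq\frac{3\Phi}{2C}\leq\Phi$. Hence $q_t(a\diamond b)\leq\Phi$, and we let $\lambda$ and $\mu$ decrease to $q_t(a)$ and $q_t(b)$.
\end{proof}

Our Lip-norms on matrix algebras will be built with the help of three lemmas. The first reduces the quasi-Leibniz inequality to centered elements.

\begin{lemma}\label{centered-lemma}
Let $\B$ be a unital C*-algebra, and let $p$ be a finite seminorm on $\sa{\B}$ with $p(1)=0$. If $p$ satisfies the $(C,D)$-quasi-Leibniz inequalities for all pairs of centered elements of norm $1$, then $p$ is $(C,D)$-quasi-Leibniz. In particular, $\rad$ is Leibniz.
\end{lemma}

\begin{proof}
By homogeneity, the inequalities hold for all centered $a$ and $b$. For $s,t\in\R$, we then have:
\begin{equation*}
\begin{split}
p((a+s1)\diamond(b+t1))&\leq p(a\diamond b)+|s|p(b)+|t|p(a)\\
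&\leq C\big((\|a\|+|s|)p(b)+(\|b\|+|t|)p(a)\big)+Dp(a)p(b)\text{.}
\end{split}
\end{equation*}
We conclude since $\|a\|+|s|=\|a+s1\|$ and $\|b\|+|t|=\|b+t1\|$.
\end{proof}

The second lemma lifts a continuous seminorm, without regard to products.

\begin{lemma}\label{lift-lemma}
Let $\A$ be a separable unital C*-subalgebra of an ultraproduct $\B_\U$, and let $p$ be a seminorm on $\sa{\A}$ with $p\leq M\rad$. There exist seminorms $p_n\leq2M\rad$ on $\sa{\B_n}$ such that $\lim_\U p_n(b_n)=p(b)$ for every lift $(b_n)$ of every $b\in\sa{\A}$.
\end{lemma}

\begin{proof}
Let $\R1=Y_0\subseteq Y_1\subseteq\cdots$ be finite dimensional subspaces of $\sa{\A}$ with dense union $Y$. By lifting a basis of $Y$ which contains $1$, we get unital linear maps $\psi_n:Y\rightarrow\sa{\B_n}$ with $[\psi_n(y)]=y$. On each $Y_m$, the seminorms $\rad\circ\psi_n$ converge along $\U$ to $\rad$, uniformly on the compact set of centered elements of norm $1$. So for almost all $n$, we have $\rad\circ\psi_n\geq\frac12\rad$ on $Y_m$. Let $m(n)$ be the largest $m\leq n$ for which this inequality holds, so that $\lim_\U m(n)=\infty$. Set:
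\begin{equation*}
p_n(b)=\inf\left\{p(y)+2M\rad(b-\psi_n(y)):y\in Y_{m(n)}\right\}\text{.}
\end{equation*}
This is a seminorm dominated by $2M\rad$. For $y,z\in Y_{m(n)}$, we have $2M\rad(\psi_n(z-y))\geq p(z-y)$, and thus $p_n(\psi_n(z))=p(z)$. Hence, for $b=[b_n]\in\sa{\A}$ and $z\in Y$:
\begin{equation*}
\left|\lim_\U p_n(b_n)-p(z)\right|\leq2M\|b-z\|\text{.}
\end{equation*}
We conclude by letting $z$ tend to $b$.
\end{proof}

The third lemma provides exactly Leibniz seminorms which become infinite, in the limit, outside a given subalgebra. It is a variant of the bicommutant theorems of Voiculescu \cite{Voiculescu76}, Hadwin \cite{Hadwin78} and Farah \cite{Farah17}.

\begin{lemma}\label{commutant-lemma}
Let $\B_n$ be unital C*-algebras, let $a^i=[a_n^i]\in\sa{\B_\U}$ for $1\leq i\leq k$, and let $\A'$ be the C*-algebra generated by $1,a^1,\ldots,a^k$. For $b\in\sa{\B_n}$, set:
\begin{equation*}
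\mathsf{N}_n(b)=\sup\|[T,\sigma(b)]\|\text{,}
\end{equation*}
where the supremum is over all unital representations $\sigma$ of $\B_n$ and all operators $T$ with $\|T\|\leq n$ and $\max_i\|[T,\sigma(a^i_n)]\|\leq1$. Then:
\begin{enumerate}
\item $\mathsf{N}_n$ is a continuous Leibniz seminorm, $\mathsf{N}_n(1)=0$ and $\mathsf{N}_n(a_n^i)\leq1$,
\item if $[b_n]\in\sa{\B_\U}$ and $\lim_\U\mathsf{N}_n(b_n)<\infty$, then $[b_n]\in\A'$,
\item for every $R>0$, the following set is a compact subset of $\sa{\A'}$:
\begin{equation*}
\alg{Z}_R=\{[b_n]:b_n\in\sa{\B_n},\ \|b_n\|\leq R,\ \mathsf{N}_n(b_n)\leq1\}\text{.}
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is immediate.

For (2), suppose that $b=[b_n]$ is at distance $2\delta>0$ from $\A'$. Enumerate the monomials in $k$ noncommuting variables, including $1$, and let $w^j_n$ be the value of the $j$th monomial at $(a_n^1,\ldots,a_n^k)$. Set:
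\begin{equation*}
\alg{M}_n^m=\Big\{\sum_{j=1}^mc_jw_n^j:c_j\in\C,\ |c_j|\leq m\Big\}\text{.}
\end{equation*}
For fixed $m$, any sequence in $\prod_n\alg{M}_n^m$ represents an element of $\A'$. So $\dist(b_n,\alg{M}_n^m)>\delta$ for almost all $n$. Let $m(n)$ be the largest $m\leq n$ with this property. It is defined for almost all $n$, and $\lim_\U m(n)=\infty$. The Hahn-Banach theorem gives functionals $f_n$ of norm $1$ on $\B_n$ with:
\begin{equation*}
\Re f_n(b_n)\geq\delta+\sup\left\{|f_n(x)|:x\in\alg{M}_n^{m(n)}\right\}\text{.}
\end{equation*}
In particular, $|f_n(w_n^j)|\leq\|b_n\|/m(n)$ for $j\leq m(n)$. For the remaining indices, let $f_n$ be any state. By polar decomposition, $f_n=\langle\pi_n(\cdot)\xi_n,\zeta_n\rangle$ for a unital representation $\pi_n$ and unit vectors $\xi_n,\zeta_n$. Let $\xi=[\xi_n]$ and $\zeta=[\zeta_n]$, and let $\mathscr{K}$ be the closure of $\pi(\A')\xi$. Then:
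\begin{equation*}
\zeta\perp\mathscr{K}\quad\text{and}\quad|\langle\pi(b)\xi,\zeta\rangle|\geq\delta\text{.}
\end{equation*}

Let $\gamma>0$, and apply Lemma (\ref{pivot-lemma}) with this $\mathscr{K}$ and $X=\{\xi\}$. Set $\omega_n=V_n\omega V_n^\ast$. By Assertion (3) of that lemma, $\pi_n(a_n^i)\omega_n-V_n\pi(a^i)\omega V_n^\ast$ tends to $0$ in norm along $\U$. Subtracting the adjoint, we get:
\begin{equation*}
\lim_\U\|[\pi_n(a_n^i),\omega_n]\|\leq\|[\pi(a^i),\omega]\|\leq\gamma\text{.}
\end{equation*}
So $T=\omega_n/(2\gamma)$ is allowed in the definition of $\mathsf{N}_n$ for almost all $n$. On the other hand, $[\omega_n\xi_n]=\omega\xi=\xi$ and $[\omega_n\zeta_n]=\omega\zeta=0$. Therefore:
\begin{equation*}
\lim_\U\mathsf{N}_n(b_n)\geq\frac{1}{2\gamma}\lim_\U\left|\left\langle[\pi_n(b_n),\omega_n]\xi_n,\zeta_n\right\rangle\right|=\frac{|\langle\pi(b)\xi,\zeta\rangle|}{2\gamma}\geq\frac{\delta}{2\gamma}\text{.}
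\end{equation*}
As $\gamma$ is arbitrary, the limit is infinite. This proves (2).

The set $\alg{Z}_R$ is closed, and it lies in $\sa{\A'}$ by (2). Let $c^j=[c^j_n]$, for $j\geq1$, be a dense sequence in $\sa{\A'}$. If $\alg{Z}_R$ is not totally bounded, there is $\delta>0$ such that, for each $m$, some element of $\alg{Z}_R$ is at distance more than $\delta$ from $c^1,\ldots,c^m$. Let now $m(n)$ be the largest $m\leq n$ for which some $b_n\in\sa{\B_n}$ satisfies:
\begin{equation*}
\|b_n\|\leq R,\quad\mathsf{N}_n(b_n)\leq1\quad\text{and}\quad\|b_n-c_n^j\|>\delta\text{ for }1\leq j\leq m\text{,}
\end{equation*}
and choose such a $b_n$ for $m=m(n)$. Then $\lim_\U m(n)=\infty$, so $[b_n]\in\alg{Z}_R$ is at distance at least $\delta$ from every $c^j$. This contradiction proves (3).
\end{proof}

We now combine these seminorms. The seminorm $\mathsf{N}_n$ confines any failure of the quasi-Leibniz inequality to elements close to $\A'$. For such elements the failure is small, and adding a small multiple of $\rad$ removes it.

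\begin{theorem}\label{MF-thm}
Let $\Lip$ be a Lip-norm on a unital C*-algebra $\A$.
\begin{enumerate}
\item If $F$ is permissible and $(\A,\Lip)$ is an $F$-space which is a limit of finite dimensional $F$-spaces for $\dprop{F}$, then $\A$ is MF.
\item If $\A$ is MF and $\Lip$ is $(C,D)$-regular, then $(\A,\Lip)$ is a limit, for $\qprop{C,D}$ and for $\dprop{C,D}$, of full matrix algebras with $(C,D)$-quasi-Leibniz Lip-norms.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that finite dimensional $F$-spaces $(\B_n,\Lip_n)$ converge to $(\A,\Lip)$. This sequence is totally bounded, hence tight by Theorem (\ref{compactness-thm}). By Theorems (\ref{bridge-thm}) and (\ref{equivalence-thm}), it converges along $\U$ to its ultralimit. By Theorem (\ref{known-thm}), $\A$ is *-isomorphic to this ultralimit, which is a unital C*-subalgebra of $\B_\U$. Each $\B_n$ embeds unitally in a full matrix algebra, so $\A$ is MF. This proves (1).

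We turn to (2). Identify $\A$ with a unital C*-subalgebra of $\B_\U$, where each $\B_n$ is a full matrix algebra. Let $\varepsilon>0$, $R_0=\sup\rad(\Ball)$ and $R=R_0+2\varepsilon$.

\setcounter{step}{0}
\begin{step}
We define a Lip-norm $\Lip_n$ on $\B_n$.
\end{step}

Let $\{a^1,\ldots,a^k\}$ be an $\varepsilon$-dense subset of $\Ball$ for $\rad$, and fix lifts $(a^i_n)$. Let $\A'\subseteq\A$, $\mathsf{N}_n$ and $\alg{Z}_R$ be given by Lemma (\ref{commutant-lemma}). The continuous $(C,D)$-quasi-Leibniz seminorms $p\leq\Lip$ are stable under finite maxima, and their supremum is $\Lip$. The compact sets:
\begin{equation*}
\{b\in\alg{Z}_R:p(b)\leq1\text{ and }\dist(b,\Ball)\geq\varepsilon\}
\end{equation*}
thus form a downward directed family with empty intersection, and one of them is empty. We may therefore fix $p$ such that:
\begin{equation}\label{choice-eq}
b\in\alg{Z}_R\text{ and }p(b)\leq1\implies\dist(b,\Ball)<\varepsilon\text{.}
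\end{equation}
Since $p$ is continuous and $p(1)=0$, we have $p\leq M\rad$ for some $M$. Let $p_n$ be given by Lemma (\ref{lift-lemma}). Choose $\eta>0$ with $\eta R_0^2\leq\varepsilon$, and set:
\begin{equation*}
\Lip_n=\max\{p_n+\eta\rad,\ \mathsf{N}_n\}\text{.}
\end{equation*}
This is a finite seminorm with kernel $\R1$ on a finite dimensional space, so it is a Lip-norm.

\begin{step}
The Lip-norm $\Lip_n$ is $(C,D)$-quasi-Leibniz for almost all $n$.
\end{step}

Suppose not. Since $\mathsf{N}_n$ is Leibniz and $\mathsf{N}_n\leq\Lip_n$, the failure must come from $p_n+\eta\rad$. By Lemma (\ref{centered-lemma}), for one of the two products and for almost all $n$, there are centered $b_n,c_n$ of norm $1$ with:
\begin{equation*}
p_n(b_n\diamond c_n)+\eta\rad(b_n\diamond c_n)>C\big(\Lip_n(b_n)+\Lip_n(c_n)\big)+D\Lip_n(b_n)\Lip_n(c_n)\text{.}
\end{equation*}
The left-hand side is at most $2M+\eta$, so $\mathsf{N}_n(b_n)$ and $\mathsf{N}_n(c_n)$ are bounded. By Lemma (\ref{commutant-lemma}), $b=[b_n]$ and $c=[c_n]$ lie in $\A$. We may thus pass to the limit with Lemma (\ref{lift-lemma}). Using $\rad(b_n)=\rad(c_n)=1$ and $\rad(b_n\diamond c_n)\leq1$, we obtain:
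\begin{equation*}
p(b\diamond c)+\eta\geq C\big(p(b)+p(c)+2\eta\big)+Dp(b)p(c)\geq p(b\diamond c)+2\eta\text{,}
\end{equation*}
which is absurd.

For the exceptional indices, we replace $\Lip_n$ by $\rad$. Each $(\B_n,\Lip_n)$ is now a $(C,D)$-space, and the set $\Ball_\infty\subseteq\B_\U$ associated with this sequence is not affected by the change.

\begin{step}
The sequence $(\B_n,\Lip_n)_{n\in\N}$ is tight, $\Ball_\infty\subseteq\A$, and the Hausdorff distance in norm between $\Ball_\infty$ and $\Ball$ is at most $2\varepsilon$.
\end{step}

Let $b\in\Ball_\infty$ be centered with $\|b\|\leq R$. After scaling as in Lemma (\ref{ultralimit-lemma}), it has a lift with $b_n\in\Ball_n$ and $\|b_n\|\leq R$. So $b\in\alg{Z}_R$ and $p(b)=\lim_\U p_n(b_n)\leq1$. By Assertion (\ref{choice-eq}), $\dist(b,\Ball)<\varepsilon$, and in particular $\|b\|=\rad(b)<R_0+\varepsilon$. Hence $\Ball_\infty$ has no centered element of norm $R$ and, by scaling, none of larger norm. It follows that $\Ball_\infty\subseteq\alg{Z}_R+\R1\subseteq\A$. The sequence is thus tight, and every element of $\Ball_\infty$ is within $\varepsilon$ of $\Ball$.

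Conversely, $\lim_\U\Lip_n(a^i_n)\leq\max\{p(a^i)+\eta\rad(a^i),1\}\leq1+\eta R_0$. Since $\Ball_\infty$ is closed, it contains $a^i/(1+\eta R_0)$. This element is within $\eta R_0^2\leq\varepsilon$ of $a^i$ for $\rad$. As $\Ball_\infty$ is invariant under addition of scalars, every element of $\Ball$ is within $2\varepsilon$ of $\Ball_\infty$ in norm.

\begin{step}
We estimate the propinquity.
\end{step}

The ultralimit $(\B_\infty,\Lip_\infty)$ is a $(C,D)$-space by Lemma (\ref{ultralimit-lemma}), and $\B_\infty$ is a unital C*-subalgebra of $\A$. Consider the bridge given by the inclusions of $\A$ and $\B_\infty$ in $\A$, with pivot $1$. Its height is $0$, since states of $\B_\infty$ extend to $\A$. Its reach is at most $2\varepsilon$, by Step 3. By Theorem (\ref{bridge-thm}), $\beta(\B_\infty,\B_n)\leq\varepsilon$ for some $n$. Thus $\qprop{C,D}(\A,\B_n)\leq3\varepsilon$, and $\dprop{C,D}(\A,\B_n)\leq6\varepsilon$ by Theorem (\ref{equivalence-thm}).
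\end{proof}

\begin{corollary}\label{MF-cor}
Let $(\A,\Lip)$ be a $(C,D)$-space.
\begin{enumerate}
\item If $D>0$ or $C\geq\frac32$, then $(\A,\Lip)$ lies in the closure of the finite dimensional $(C,D)$-spaces for $\dprop{C,D}$ if and only if $\A$ is MF.
\item If $\Lip$ is as in Case (3) or (4) of Proposition (\ref{regular-prop}), then $(\A,\Lip)$ lies in the closure of the finite dimensional Leibniz spaces for $\dprop{1,0}$ if and only if $\A$ is MF.
\item For any $\delta>0$, $(\A,\Lip)$ lies in the closure of the finite dimensional $(C,D+\delta)$-spaces for $\dprop{C,D+\delta}$ if and only if $\A$ is MF.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (1) and (2) follow from Theorem (\ref{MF-thm}) and Proposition (\ref{regular-prop}). For (3), regard $(\A,\Lip)$ as a $(C,D+\delta)$-space and apply (1).
\end{proof}

Thus the hypothesis of \cite[Theorem 5.7]{Lat-compact} can be replaced by the MF property, and by nothing weaker. We also see that the restriction in \cite[Theorem 4.2]{Lat-compact} excludes natural examples. The Toeplitz algebra carries Leibniz Lip-norms coming from spectral triples \cite{CI09}, yet it contains a non-unitary isometry and so is not MF. Theorem (\ref{compactness-thm}) applies to such spaces as to all others.

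One case remains undecided. When $D=0$ and $1\leq C<\frac32$, we do not know whether every $(C,0)$-quasi-Leibniz Lip-norm is $(C,0)$-regular. A positive answer would extend Assertion (1) of Corollary (\ref{MF-cor}) to all values of the constants.

\end{document}
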